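\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{cite}

\newcommand{\cc}{\mathbf C}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\pr}[1]{|#1\rangle \langle #1|}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ccoh}{C_{\mathrm{coh}}}
\newcommand{\maclG}{\mathcal G}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Bosonic channels with phase-invariant noise]
{Capacity estimates and entropy minimizers for bosonic
channels with phase-invariant noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

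\begin{document}

\begin{abstract}
We determine, up to an absolute additive constant, the classical
capacity of every bosonic attenuator and amplifier $\Phi$ whose
environment is a phase-invariant state of finite energy. More
precisely, if $\theta _E$ is the thermal state with mean photon
number $E$, then
$$
0\le C(\Phi ,E)-\big (S(\Phi \theta _E)-S(\Phi \theta _0)\big )\le K,
$$
where $K$ is independent of the environment, of the transmissivity
or gain, and of $E$. Entangled code words are permitted. In earlier
estimates for non-Gaussian environments the gap is unbounded. The
main step is that coherent states minimize the regularized output
entropy up to an absolute constant.

We also prove that coherent states need not be exact minimizers,
contrary to a conjecture of Van Herstraeten, Guha and Cerf. For every
transmissivity and gain there is a phase-invariant environment for
which a cat state gives less output entropy than all Gaussian states
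and all phase-invariant states.
\end{abstract}

\maketitle

\section{Introduction}\label{sec0}

Attenuators and amplifiers are the basic models of optical
communication. A mode of light, in a state $\rho$, interacts with an
environment in a state $\sigma$ through a beam splitter of
transmissivity $\kappa <1$, or a two-mode squeezer of gain
$\kappa >1$. The environment is then discarded. This gives a quantum
channel $\Phi =\Phi _{\kappa ,\sigma}$, which is the counterpart of an
additive noise channel in classical information theory. Its classical
capacity $C(\Phi ,E)$ is the largest rate of reliable communication
when the mean photon number of the inputs is at most $E$. (See
Section \ref{sec1} for notations.)

The capacity is hard to compute, since the code words may be entangled
over many uses of the channel. One therefore needs lower bounds for
the output entropy of all tensor powers $\Phi ^{\otimes m}$. For
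thermal $\sigma$, K{\"o}nig and Smith found the capacity up to a
constant in \cite{KonSmi}. It was then proved in \cite{GGCH,GHG} that
coherent states minimize the output entropy, and that the capacity is
equal to
\begin{equation}\label{Eq:Ccoh}
\Ccoh (\Phi ,E)=S(\Phi \theta _E)-S(\Phi \theta _0).
\end{equation}
Here $\theta _E$ is the thermal state with mean photon number $E$, so
that $\theta _0$ is the vacuum. The rate \eqref{Eq:Ccoh} is achieved
by coherent states with Gaussian modulation. The capacity of all
one-mode Gaussian channels was recently obtained in \cite{AdLaGi}.

Far less is known when $\sigma$ is not Gaussian, and such channels can
behave quite differently from thermal ones (see e.{\,}g. \cite{LPGH}).
A natural class is formed by the \emph{phase-invariant} environments,
that is, arbitrary mixtures of number states. They describe noise
which has no phase reference in common with the signal.

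In \cite{VGC}, Van Herstraeten, Guha and Cerf estimated the one-shot
capacity of non-Gaussian attenuators and amplifiers in terms of the
minimum output entropy, and singled out this quantity as a main
obstacle to finding the capacity. For phase-invariant environments
their conjectured minimizers are the coherent states, that is,
\begin{equation}\label{Eq:Conj}
S(\Phi _{\kappa ,\sigma}\rho )\ge S(\Phi _{\kappa ,\sigma}\theta _0)
\qquad \text{for every state $\rho$.}
\end{equation}
Two problems thus arise. One is to decide whether \eqref{Eq:Conj} is
true. The other is to find out how far the full capacity can be from
\eqref{Eq:Ccoh}.

\medspace

We begin with the second problem. The following proposition is
contained in Theorems \ref{Thm:Entropy} and \ref{Thm:Capacity} in
Section \ref{sec2}.

\begin{prop}\label{Prop:Intro1}
There is an absolute constant $K$ with the following property. Let
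$\kappa >0$, $\kappa \neq 1$, let $\sigma$ be a phase-invariant state
of finite energy, and let $\Phi =\Phi _{\kappa ,\sigma}$. Then
$$
S(\Phi ^{\otimes m}\rho )\ge m\big (S(\Phi \theta _0)-K\big )
$$
for every $m\ge 1$ and every state $\rho$ of $m$ modes, and
$$
\Ccoh (\Phi ,E)\le C(\Phi ,E)\le \Ccoh (\Phi ,E)+K,\qquad E\ge 0.
$$
\end{prop}

The closest earlier result is due to Huber and K{\"o}nig. It does not
require phase invariance, and it is based on entropy power
inequalities. With $g(x)=(x+1)\log (x+1)-x\log x$, the part of
\cite[Theorem 1]{HubKon} which concerns attenuators gives the
following.

\begin{prop}\label{Prop:HK}
Let $0<\kappa <1$, $\kappa '=1-\kappa$, let $\sigma$ have mean photon
number $N_\sigma <\infty$, and let $\Phi =\Phi _{\kappa ,\sigma}$. Then
$$
C(\Phi ,E)-\Ccoh (\Phi ,E)\le 2g(\kappa 'N_\sigma )
-g\big (\kappa 'g^{-1}(S(\sigma ))\big )
-\log \big (\kappa +\kappa 'e^{S(\sigma )}\big ).
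$$
\end{prop}

This bound is independent of $E$, but not of the channel. For the
number state $\sigma =\pr n$ it equals $2g(\kappa 'n)$, which tends to
infinity with $n$. The entropy photon-number inequality, for which a
proof is given in \cite{OAI}, does not remove this growth. Like the
entropy power inequality, it gives the lower bound zero for the
minimum output entropy as soon as $\sigma$ is pure.

Our proof uses Fourier analysis instead. We split $\sigma$ into blocks
of number states, which correspond to annuli in phase space. The
autocorrelation of a sum of such blocks has at most linear mass growth
at the origin. This leads to a Hilbert--Schmidt estimate which is
stable under tensor products, and the entropy estimate follows by
interpolation.

\medspace

Section \ref{sec3} is devoted to the first problem. It turns out that
\eqref{Eq:Conj} is false, so that $K$ cannot be taken to be zero. The
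next proposition follows from Theorem \ref{Thm:Counter}.

\begin{prop}\label{Prop:Intro2}
For every $\kappa >0$, $\kappa \neq 1$, there are a phase-invariant
state $\sigma$ of finite energy and a superposition $\psi$ of two
coherent states such that
$S(\Phi _{\kappa ,\sigma}\psi )<S(\Phi _{\kappa ,\sigma}\rho )$
whenever $\rho$ is Gaussian or phase-invariant.
\end{prop}

For $\kappa =\frac 12$, Example \ref{Ex:TwoLevel} gives a
counterexample to \eqref{Eq:Conj} which can be checked by hand.
Propositions \ref{Prop:Intro1} and \ref{Prop:Intro2} also have
counterparts for classical additive noise with a rotation invariant
law (see Remark \ref{Rem:Classical}).

We make no attempt to compute $K$. The environments in our
counterexamples are mixed, and we do not decide whether
\eqref{Eq:Conj} holds exactly when $\sigma$ is a single number state.

\section{Preliminaries}\label{sec1}

Here we fix notations and collect the facts on characteristic
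functions, Laguerre functions, channels and entropies that are used
later on. Logarithms are natural. We write $X\lesssim Y$ if $X\le cY$
for an absolute constant $c$. On $\cc$, the symbols $dz$, $d\xi$, $du$
and $dy$ stand for \emph{Lebesgue measure divided by $\pi$}, and
densities and convolutions refer to this measure.

\subsection{Characteristic functions and convolutions}

Let $a$ be the annihilation operator of one mode, let $\ket n$,
$n\ge 0$, be the number basis, and let
$D(\xi )=e^{\xi a^*-\overline \xi a}$. The coherent states are given
by the vectors $D(z)\ket 0$. The \emph{energy} of a state $\rho$ is its
mean photon number $\tr (\rho a^*a)$.

For a trace class operator $A$ we set
$$
\chi _A(\xi )=\tr (AD(\xi ))\quad \text{and}\quad A^z=D(z)AD(z)^*,
$$
and similarly for several modes. The Schatten norms are denoted by
$\nm As$. We have
\begin{equation}\label{Eq:Planch}
\nm A2^2=\int |\chi _A(\xi )|^2\, d\xi .
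\end{equation}
The Fourier transform on $\cc$ is normalized as
$$
\widehat F(\xi )=\int F(z)e^{\xi \overline z-\overline \xi z}\, dz.
$$
Then the probability density $\gamma _t(z)=t^{-1}e^{-|z|^2/t}$ has the
transform $e^{-t|\xi |^2}$, and
$\int G\widehat F=\int \widehat GF$ when $F,G\in L^1$ and $G$ is even.

For $p\in L^1(\cc )$ and trace class operators $A$ and $B$, let
$$
p\star A=\int p(z)A^z\, dz\quad \text{and}\quad Q_{A,B}(z)=\tr (AB^z).
$$
By \cite{Wer} we have $Q_{A,B}\in L^1(\cc )$ and
\begin{equation}\label{Eq:Conv}
\chi _{p\star A}=\widehat p\, \chi _A,\qquad
\widehat {Q_{A,B}}(\xi )=\chi _A(\xi )\chi _B(-\xi ),\qquad
Q_{p\star A,B}=p*Q_{A,B}.
\end{equation}
If $A$ and $B$ are states, then $Q_{A,B}$ is a probability density
which is bounded by $1$. It has finite second moments when $A$ and $B$
have finite energy. For pure states it is the squared modulus of a
short-time Fourier transform. The thermal states are $\theta _0=\pr 0$
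and $\theta _E=\gamma _E\star \theta _0$, and
$\chi _{\theta _E}(\xi )=e^{-(E+1/2)|\xi |^2}$.

\subsection{Laguerre functions}

Let $\ell _n(x)$ be $e^{-x/2}$ times the Laguerre polynomial of degree
$n$ and order zero. Then
$$
\chi _{\pr n}(\xi )=\ell _n(|\xi |^2),\qquad |\ell _n|\le 1,
$$
and $u\mapsto \ell _n(2|u|^2)$ is an eigenfunction of the Fourier
transform with eigenvalue $(-1)^n$. With $\nu =4n+2$, there is an
absolute constant $c>0$ such that
\begin{equation}\label{Eq:Laguerre}
|\ell _n(x)|\lesssim
\begin{cases}
(x\nu )^{-\frac 14}, & 0<x\le \nu /2,
\\[1ex]
\nu ^{-\frac 14}\big (\nu ^{\frac 13}+|\nu -x|\big )^{-\frac 14},
& \nu /2\le x\le 3\nu /2,
\\[1ex]
e^{-cx}, & x\ge 3\nu /2.
\end{cases}
\end{equation}
(See \cite{AskWai} and \cite[Lemma 1.5.3]{Tha}.) In particular,
\begin{equation}\label{Eq:LaguerreSup}
\sup _{n\ge 0}|\ell _n(x)|\lesssim x^{-\frac 13},\qquad x\ge 1.
\end{equation}

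The mean of $e^{\xi \overline z-\overline \xi z}$ over the circle
$|\xi |=R$ is $J_0(2R|z|)$, and the Bessel function $J_0$ satisfies
$|J_0(x)|\lesssim x^{-1/2}$ for $x>0$.

\subsection{Attenuators and amplifiers}

A state $\sigma$ is \emph{phase-invariant} if it is diagonal in the
number basis. This means that $\chi _\sigma$ is radial, and then
$\chi _\sigma$ is also real. From now on all environments are
phase-invariant and have finite energy.

For $\kappa >0$ we put $\kappa '=|1-\kappa |$. If $\kappa \neq 1$, then
the channel $\Phi =\Phi _{\kappa ,\sigma}$ is determined by
\begin{equation}\label{Eq:Channel}
\chi _{\Phi \rho}(\xi )
=\chi _\rho (\sqrt \kappa \, \xi )\, \chi _\sigma (\sqrt {\kappa '}\, \xi ).
\end{equation}
It is an attenuator when $\kappa <1$ and an amplifier when
$\kappa >1$. It is affine in $\sigma$, and it is covariant in the sense
that
\begin{equation}\label{Eq:Cov}
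\Phi (\rho ^z)=(\Phi \rho )^{\sqrt \kappa z}.
\end{equation}
Hence all coherent states have the same output entropy. If $\rho$ has
energy $E$, then $\Phi \rho$ has energy $\kappa E+E_0$, where $E_0$ is
the energy of $\Phi \theta _0$.

We write $\Phi _\kappa ^0=\Phi _{\kappa ,\theta _0}$, and let
$\Phi _1^0$ be the identity. For $0<T<1$ we have
\begin{equation}\label{Eq:Loss}
\Phi _T^0(\pr n)=\sum _k\beta _k(n)\pr k,\qquad
\beta _k(n)=\binom nkT^k(1-T)^{n-k}.
\end{equation}
Since $|1-T+Te^{i\varphi}|^2\le e^{-4T(1-T)\varphi ^2/\pi ^2}$ for
$|\varphi |\le \pi$, Fourier inversion gives
\begin{equation}\label{Eq:Binomial}
\beta _k(n)\le \big (nT(1-T)\big )^{-\frac 12}.
\end{equation}

If $\sigma =\pr n$, then $\Phi _{\kappa ,\sigma}\theta _0$ is diagonal.
For $\kappa <1$ its photon number is binomial, with mean $\kappa 'n$
and variance $\kappa \kappa 'n$. For $\kappa >1$ it is negative
binomial, with mean $\kappa '(n+1)$ and variance
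$\kappa \kappa '(n+1)$.

\subsection{Entropies and capacities}

Let $S(\rho )=-\tr (\rho \log \rho )$. We use the following standard
facts (see \cite{Hol,Weh}). The entropy is concave and subadditive, and
\begin{equation}\label{Eq:Mixing}
S\Big (\sum _j\pi _j\rho _j\Big )
\le \sum _j\pi _j\big (S(\rho _j)-\log \pi _j\big ).
\end{equation}
It is continuous in trace norm on sets of bounded energy. Among
one-mode states of energy at most $E$, its maximum is
$S(\theta _E)=g(E)$. An integer valued random variable with variance
$v$ has entropy at most $\frac 12\log (2\pi e(v+\frac 1{12}))$.

The \emph{Holevo quantity} of an ensemble of states is the entropy of
the average state minus the average of the entropies. It does not
increase when a channel is applied. Let $mC_m(\Phi ,E)$ be the supremum
of the Holevo quantity at the output of $\Phi ^{\otimes m}$, over all
input ensembles with average total energy at most $mE$. The classical
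capacity is given by
$$
C(\Phi ,E)=\lim _{m\to \infty}C_m(\Phi ,E)=\sup _{m\ge 1}C_m(\Phi ,E)
$$
(see \cite{Hol}). The ensemble of all $\theta _0^z$, with density
$\gamma _E$, shows that
\begin{equation}\label{Eq:Achievable}
\Ccoh (\Phi ,E)\le C_1(\Phi ,E)\le C(\Phi ,E).
\end{equation}

The first part of the next lemma is the Berezin--Lieb inequality
combined with Gibbs' inequality. The second part is an instance of the
entropy gain estimate in \cite{BuDaWi}.

\begin{lemma}\label{Lem:BL}
Let $\rho$ be a state, let $\omega$ be a pure state, and let $p$ be a
bounded probability density. Then the following is true:
\begin{enumerate}
\item $S(\rho )\le -\int Q_{\rho ,\omega}\log p\, dz$;

\item $S(p\star \rho )\ge -\int p\log (p*Q_{\rho ,\rho})\, dz
\ge -\int p\log p\, dz$.
\end{enumerate}
\end{lemma}

\begin{proof}
Jensen's inequality gives
$-\tr (\omega ^z\rho \log \rho )\le
-Q_{\rho ,\omega}(z)\log Q_{\rho ,\omega}(z)$. We obtain (1) by
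integrating and using Gibbs' inequality. If $\tau =p\star \rho$, then
Jensen's inequality also gives
$$
S(\tau )=-\int p(z)\tr (\rho ^z\log \tau )\, dz
\ge -\int p(z)\log Q_{\tau ,\rho}(z)\, dz.
$$
Now (2) follows from \eqref{Eq:Conv} and Gibbs' inequality.
\end{proof}

\section{Output entropies and capacities up to an absolute
constant}\label{sec2}

In this section we first prove that no input state, entangled or not,
has much smaller output entropy than the vacuum. We then use this to
estimate the classical capacity.

\subsection{Lower bounds for output entropies}

The main result of the section allows different channels in different
modes.

\begin{thm}\label{Thm:Entropy}
There is an absolute constant $K_0$ such that the following holds. Let
$\Phi _1,\dots ,\Phi _m$ be attenuators or amplifiers with
phase-invariant environments. Then
$$
S\big ((\Phi _1\otimes \cdots \otimes \Phi _m)\rho \big )
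\ge \sum _{i=1}^mS(\Phi _i\theta _0)-K_0m
$$
for every state $\rho$ of $m$ modes.
\end{thm}

The proof rests on a decomposition of the environment, which we
describe for one channel $\Phi _{\kappa ,\sigma}$. Let
$\mu =\kappa /\kappa '$, and define
$$
n_0=0,\qquad L_j=\big \lceil 1+\mu +\sqrt {\mu n_j}\, \big \rceil ,
\qquad n_{j+1}=n_j+L_j,\qquad d_j=\kappa 'L_j.
$$
The blocks $B_j=\{ n_j,\dots ,n_{j+1}-1\}$, $j\ge 0$, form a partition
of the non-negative integers. Since
$\sqrt {\mu n_{j+1}}\le \sqrt {\mu n_j}+\sqrt {\mu L_j}$ and
$\mu \le L_j$, we have
\begin{equation}\label{Eq:Blocks1}
L_j\le L_{j+1}\le 2L_j,\qquad \text{and}\qquad
d_j\ge \kappa +\kappa '\ge 1.
\end{equation}
Since $n_1\ge \mu$, we also have
\begin{equation}\label{Eq:Blocks2}
L_j\le 2+2\sqrt {\mu n},\qquad n\in B_j,\ j\ge 1.
\end{equation}

Write $\sigma =\sum _j\pi _j\sigma _j$, where $(\pi _j)$ is a probability
vector and $\sigma _j$ is a mixture of the states $\pr n$, $n\in B_j$.
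We shall compare all output entropies with
\begin{equation}\label{Eq:Pdef}
P(\kappa ,\sigma )=\sum _{j\ge 0}\pi _j\log \frac {d_j}{\pi _j}.
\end{equation}

\begin{lemma}\label{Lem:Vacuum}
We have $S(\Phi _{\kappa ,\sigma}\theta _0)\le P(\kappa ,\sigma )+3$.
\end{lemma}

\begin{proof}
The state $\Phi _{\kappa ,\sigma _j}\theta _0$ is diagonal. By
conditioning on the photon number of the environment, we see that the
variance of its photon number is at most
$$
(\kappa 'L_j)^2+\kappa \kappa 'n_{j+1}
=d_j^2+(\kappa ')^2\mu n_{j+1}\le d_j^2+d_{j+1}^2\le 5d_j^2.
$$
Since $d_j\ge 1$, its entropy is at most
$\frac 12\log (12\pi ed_j^2)\le \log d_j+3$. The assertion now follows
from \eqref{Eq:Mixing}.
\end{proof}

For a finite sum $A=\sum _jc_j\sigma _j$ with $c_j\in \cc$, we introduce
the rescaled autocorrelation
$$
W_A(z)=\frac 1{\kappa '}\, Q_{A,A^*}(\sqrt \mu \, z).
$$
By \eqref{Eq:Conv} we have
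\begin{equation}\label{Eq:What}
\widehat {W_A}(u)=\frac 1\kappa \, |\chi _A(u/\sqrt \mu )|^2\ge 0.
\end{equation}
The next lemma is the reason for the choice of the blocks.

\begin{lemma}\label{Lem:Growth}
Let $A=\sum _{j\ge 1}c_j\sigma _j$ be a finite sum. Then
$$
\int _{|z|\le r}|W_A(z)|\, dz
\le 10e\, (r+r^2)\sum _{j\ge 1}\frac {|c_j|^2}{d_j},\qquad r>0.
$$
\end{lemma}

\begin{proof}
Let $B=\sum _j|c_j|\sigma _j$, $t=\mu r^2$ and $T=1/(1+t)$. We have
$|Q_{A,A^*}|\le Q_{B,B}$, since every $Q_{\sigma _i,\sigma _j}$ is
non-negative. Hence \eqref{Eq:Planch}, \eqref{Eq:Conv} and
\eqref{Eq:Channel} give
\begin{equation}\label{Eq:Growth1}
\begin{aligned}
\int e^{-|z|^2/r^2}|W_A(z)|\, dz
&\le \frac {r^2}{\kappa '}\int \gamma _t\, Q_{B,B}\, dz
\\[1ex]
&=\frac {r^2}{\kappa '}\int e^{-t|\xi |^2}|\chi _B(\xi )|^2\, d\xi
=\frac {r^2}{\kappa '}\, T\, \nm {\Phi _T^0B}2^2.
\end{aligned}
\end{equation}
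With $\beta _k(n)$ as in \eqref{Eq:Loss}, let
$\beta _{k,j}=\sum _n\langle n|\sigma _j\ket n\beta _k(n)$. Then
$\sum _k\beta _{k,j}=1$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{Eq:Growth2}
\nm {\Phi _T^0B}2^2=\sum _k\Big (\sum _{j\ge 1}|c_j|\beta _{k,j}\Big )^2
\le \Big (\sup _k\Sigma _k\Big )\sum _{j\ge 1}\frac {|c_j|^2}{L_j},
\end{equation}
where
$$
\Sigma _k=\sum _{j\ge 1}L_j\max _{n\in B_j}\beta _k(n).
$$

Fix $k$. The sequence $n\mapsto \beta _k(n)$ has the sum $1/T$. It is
unimodal, because it vanishes for $n<k$, and
$\beta _k(n+1)/\beta _k(n)=(1-T)(n+1)/(n+1-k)$ is non-increasing for
$n\ge k$. Let $n_*$ be a point where its restriction to $n\ge n_1$ is
maximal, and let $n_*\in B_l$.

If $j\ge l+2$, then the $j$th term of $\Sigma _k$ is at most
$2\sum _{n\in B_{j-1}}\beta _k(n)$, by monotonicity and
\eqref{Eq:Blocks1}. If $1\le j\le l-2$, then it is at most
$\sum _{n\in B_{j+1}}\beta _k(n)$. The sum of all these terms is
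therefore at most $2/T$. The terms with $|j-l|\le 1$ contribute at most
$4L_l\beta _k(n_*)$. By \eqref{Eq:Blocks2}, \eqref{Eq:Binomial} and
$\beta _k(n_*)\le 1$ we get
$$
T\Sigma _k\le 2+8T+8\sqrt {\frac {\mu T}{1-T}}\le 10+\frac 8r.
$$
The result follows by inserting this into \eqref{Eq:Growth2} and
\eqref{Eq:Growth1}.
\end{proof}

For each integer $N\ge 0$, we define the real symmetric matrix
$$
\Omega _{j,k}(N)=\sqrt {d_jd_k}\int \ell _N(2\kappa |\xi |^2)\,
\chi _{\sigma _j}(\sqrt {\kappa '}\, \xi )\,
\chi _{\sigma _k}(\sqrt {\kappa '}\, \xi )\, d\xi ,\qquad j,k\ge 0.
$$

\begin{lemma}\label{Lem:Omega}
There is an absolute constant $K_1$ such that, for every $N$, we have
$|\Omega _{0,0}(N)|\le K_1$, and the matrix
$(\Omega _{j,k}(N))_{j,k\ge 1}$ has operator norm at most $K_1$ on
$\ell ^2$.
\end{lemma}

\begin{proof}
Let $(x_j)$ be finitely supported and let
$A=\sum _j\sqrt {d_j}\, x_j\sigma _j$. By \eqref{Eq:What} and the
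substitution $u=\sqrt \kappa \, \xi$ we have
\begin{equation}\label{Eq:Form}
\sum _{j,k}\Omega _{j,k}(N)x_j\overline {x_k}
=\int \ell _N(2|u|^2)\widehat {W_A}(u)\, du.
\end{equation}
If $x_0=0$, then Lemma \ref{Lem:Growth} shows that Lemma
\ref{Lem:Fourier} in Appendix \ref{app:A} applies to $W_A$, with
$M=10e\sum _j|x_j|^2$. Hence the modulus of \eqref{Eq:Form} is at most
an absolute constant times $\sum _j|x_j|^2$. Since the matrix is
symmetric, this proves the second assertion.

Let $I=\Omega _{0,0}(N)/d_0$. By $|\ell _N|\le 1$ and \eqref{Eq:Planch}
we have $|I|\le 1/\kappa '$. Since $\ell _N(2|u|^2)$ is an
eigenfunction of the Fourier transform, \eqref{Eq:Form} also gives
$$
|I|=\Big |\int \ell _N(2|z|^2)W_{\sigma _0}(z)\, dz\Big |
\le \int W_{\sigma _0}(z)\, dz=\frac 1\kappa .
$$
As $d_0\le 2\kappa '+\kappa$, we conclude that
$|\Omega _{0,0}(N)|\le 3$.
\end{proof}

Now let $\Phi _i=\Phi _{\kappa _i,\sigma ^{(i)}}$, $i=1,\dots ,m$, and let
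$\rho$ be a state of $m$ modes. We use the superscript $(i)$ for the
objects above which belong to $\Phi _i$. For a multi-index
$J=(j_1,\dots ,j_m)$ we set
$$
\pi _J=\prod _{i=1}^m\pi ^{(i)}_{j_i},\qquad
d_J=\prod _{i=1}^md^{(i)}_{j_i},\qquad
\tau _J=\Big (\bigotimes _{i=1}^m
\Phi _{\kappa _i,\sigma ^{(i)}_{j_i}}\Big )\rho .
$$
In the next proof, a quadratic functional of the output is expressed
by the number statistics of the difference of two copies of the input.
For Gaussian channels, this technique goes back to \cite{GLMSY}.

\begin{prop}\label{Prop:HS}
If $(c_J)$ is finitely supported, then
$$
\Big \Vert \sum _Jc_J\tau _J\Big \Vert _2^2
\le (2K_1)^m\sum _J\frac {|c_J|^2}{d_J}.
$$
\end{prop}

\begin{proof}
By \eqref{Eq:Planch} and \eqref{Eq:Channel}, the left-hand side equals
\begin{equation}\label{Eq:HS1}
\int _{\cc ^m}
\big |\chi _\rho (\sqrt {\kappa _1}\xi _1,\dots ,\sqrt {\kappa _m}\xi _m)\big |^2
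\, \Big |\sum _Jc_J\prod _{i=1}^m
\chi _{\sigma ^{(i)}_{j_i}}\big (\sqrt {\kappa _i'}\, \xi _i\big )\Big |^2\, d\xi .
\end{equation}
The second factor is integrable and radial in each $\xi _i$. Hence the
first factor may be replaced by its mean over independent rotations of
the variables.

Mix two copies of $\rho$ on balanced beam splitters, and let $\omega$ be
the state of the $m$ difference modes. Then
$\chi _\omega (\sqrt 2\, \xi )=\chi _\rho (\xi )\chi _\rho (-\xi )
=|\chi _\rho (\xi )|^2$. Averaging over rotations replaces $\omega$ by
its diagonal part. The mean of the first factor in \eqref{Eq:HS1} is
therefore
$$
\sum _{N_1,\dots ,N_m\ge 0}\omega _N
\prod _{i=1}^m\ell _{N_i}(2\kappa _i|\xi _i|^2),
$$
where $\omega _N\ge 0$ and $\sum _N\omega _N=1$. With
$x_J=c_J/\sqrt {d_J}$, dominated convergence gives
\begin{equation}\label{Eq:HS2}
\Big \Vert \sum _Jc_J\tau _J\Big \Vert _2^2
=\sum _N\omega _N\sum _{J,J'}x_J\overline {x_{J'}}
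\prod _{i=1}^m\Omega ^{(i)}_{j_i,j_i'}(N_i).
\end{equation}

Suppose first that the set $\{ i\, ;\, j_i=0\}$ is the same for all $J$
with $c_J\neq 0$. Then the inner sum in \eqref{Eq:HS2} is the quadratic
form of a tensor product of $m$ matrices, each of norm at most $K_1$ by
Lemma \ref{Lem:Omega}. Hence \eqref{Eq:HS2} is at most
$K_1^m\sum _J|x_J|^2$.

A general sequence is a sum of $2^m$ such sequences with disjoint
supports. The result then follows from the triangle inequality for the
Hilbert--Schmidt norm and the Cauchy--Schwarz inequality.
\end{proof}

We pass from this estimate to entropies by differentiating an
interpolation inequality, as in Hirschman's proof of the entropic
uncertainty principle \cite{Hir}.

\begin{proof}[Proof of Theorem \ref{Thm:Entropy}]
Let $\ell ^s(d)$ be the Lebesgue space on the set of multi-indices,
where $J$ has the mass $d_J$, and let $Uf=\sum _Jf_Jd_J\tau _J$. Since
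each $\tau _J$ is a state, $U$ is a contraction from $\ell ^1(d)$ to the
trace class. By Proposition \ref{Prop:HS}, it has norm at most
$(2K_1)^{m/2}$ from $\ell ^2(d)$ to the Hilbert--Schmidt class. Complex
interpolation (see e.{\,}g. \cite[Chapter 2]{Sim}) gives
$$
\nm {Uf}s^s\le (2K_1)^{m(s-1)}\sum _J|f_J|^sd_J,\qquad 1<s<2.
$$

Let $f_J=\pi _J/d_J$. Then $0\le f_J\le 1$, and $Uf$ is the output state
$\tau =(\Phi _1\otimes \cdots \otimes \Phi _m)\rho$. By Jensen's
inequality and $-\log x\ge 1-x$ we get
\begin{align*}
S(\tau )\ge -\frac {\log \tr \tau ^s}{s-1}
&\ge -m\log (2K_1)-\frac 1{s-1}\log \sum _J\pi _Jf_J^{s-1}
\\[1ex]
&\ge -m\log (2K_1)+\sum _J\pi _J\frac {1-f_J^{s-1}}{s-1}.
\end{align*}
The terms of the last sum are non-negative. Letting $s\to 1+$ and using
Fatou's lemma, we obtain
\begin{equation}\label{Eq:LowerP}
S(\tau )\ge \sum _J\pi _J\log \frac {d_J}{\pi _J}-m\log (2K_1)
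=\sum _{i=1}^mP(\kappa _i,\sigma ^{(i)})-m\log (2K_1).
\end{equation}
By Lemma \ref{Lem:Vacuum}, the theorem holds with
$K_0=3+\log (2K_1)$.
\end{proof}

\begin{example}\label{Ex:Fock}
By \eqref{Eq:LowerP} and Lemma \ref{Lem:Vacuum}, the explicit sum
\eqref{Eq:Pdef} gives the minimum output entropy per mode up to an
absolute constant.

In the special case $\kappa <1$ and $\sigma =\pr n$, the vacuum output
is binomial. Its entropy is estimated from below by
\eqref{Eq:Binomial}, and from above in terms of its variance. Hence
Theorem \ref{Thm:Entropy} gives
$$
\frac 1m\inf _\rho S(\Phi _{\kappa ,\sigma}^{\otimes m}\rho )
=\frac 12\log \big (1+n\kappa (1-\kappa )\big )+O(1),
$$
uniformly in $m$, $n$ and $\kappa$.
\end{example}

\begin{rem}
Phase invariance cannot be omitted in Theorem \ref{Thm:Entropy}. If the
environment of an attenuator is a squeezed vacuum, then the same state
as input gives a pure output. The output entropy of the vacuum, on the
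other hand, tends to infinity with the squeezing.
\end{rem}

\subsection{Estimates for the classical capacity}

We now turn to the capacity. The following theorem shows in particular
that the gain from entangled code words, $C(\Phi ,E)-C_1(\Phi ,E)$, is
bounded by an absolute constant.

\begin{thm}\label{Thm:Capacity}
Let $\Phi$ be an attenuator or amplifier with phase-invariant
environment, and let $K_0$ be as in Theorem \ref{Thm:Entropy}. Then
$$
\Ccoh (\Phi ,E)\le C(\Phi ,E)\le \Ccoh (\Phi ,E)+K_0+2\log 2,
\qquad E\ge 0.
$$
\end{thm}

For the proof we also have to control the maximal output entropy. The
following lemma is a quantum version of an argument by Zamir and Erez
\cite{ZamEre}.

\begin{lemma}\label{Lem:MaxEntropy}
If the one-mode state $\rho$ has energy at most $E$, then
$$
S(\Phi \rho )\le S(\Phi \theta _E)+2\log 2.
$$
\end{lemma}

\begin{proof}
A comparison of characteristic functions shows that
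$$
\widetilde \rho \equiv \gamma _{E+1}\star \rho
=Q_{\rho ,\theta _0}\star \theta _E.
$$
By the first representation, $\widetilde \rho$ has energy at most
$2E+1$. Together with \eqref{Eq:Cov} and concavity, it also gives
$S(\Phi \rho )\le S(\Phi \widetilde \rho )$.

By the second representation, $\widetilde \rho$ is the average of an
ensemble of displaced thermal states. The Holevo quantity of this
ensemble does not increase under $\Phi$. Hence
$$
S(\Phi \widetilde \rho )-S(\Phi \theta _E)
\le S(\widetilde \rho )-S(\theta _E)\le g(2E+1)-g(E).
$$
The right-hand side is $2\log 2$ at $E=0$, and its derivative
$\log \big (4E(E+1)/(2E+1)^2\big )$ is negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Capacity}]
The first inequality is \eqref{Eq:Achievable}. Consider an ensemble on
$m$ modes whose average state $\overline \rho$ has total energy at most
$mE$. The mean $\rho$ of the $m$ one-mode marginals of $\overline \rho$
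has energy at most $E$. By subadditivity, concavity and Lemma
\ref{Lem:MaxEntropy},
$$
S(\Phi ^{\otimes m}\overline \rho )\le mS(\Phi \rho )
\le m\big (S(\Phi \theta _E)+2\log 2\big ).
$$
By Theorem \ref{Thm:Entropy}, each member of the ensemble has output
entropy at least $m(S(\Phi \theta _0)-K_0)$. Thus
$C_m(\Phi ,E)\le \Ccoh (\Phi ,E)+K_0+2\log 2$ for every $m$.
\end{proof}

\section{Phase-invariant environments with non-Gaussian entropy
minimizers}\label{sec3}

In this section we disprove \eqref{Eq:Conj} for every transmissivity
and every gain. Thereafter we show that Gaussian signal states fail to
achieve the capacity of the resulting channels.

Let $\maclG$ be the closed convex hull, in trace norm, of the pure
Gaussian states and the displaced number states. It contains all
Gaussian states and all phase-invariant states. For $R>0$, let
$\psi _R$ be the \emph{cat state}, that is, the pure state given by the
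normalization of
$$
D(R/2)\ket 0+D(-R/2)\ket 0.
$$

\begin{thm}\label{Thm:Counter}
Let $\kappa >0$, $\kappa \neq 1$. Then there are $R>0$ and a
phase-invariant mixture $\sigma$ of coherent states, with finite energy,
such that
$$
S(\Phi _{\kappa ,\sigma}\psi _R)
<\inf _{\rho \in \maclG}S(\Phi _{\kappa ,\sigma}\rho ).
$$
\end{thm}

The environment will be a wide thermal state with concentric ripples.
The output entropy is lower for those inputs which preserve more of the
ripples. To be precise, fix $k>0$ and let
$$
v(z)=\cos (2k|z|),\qquad p_t=Z_t^{-1}(1+v)\gamma _t,\qquad t>0,
$$
where $Z_t$ is chosen such that $p_t$ is a probability density. The
state
$$
\sigma =\int p_t(z)\, \theta _0^{z/\sqrt {\kappa '}}\, dz
$$
is phase-invariant and has finite energy. By \eqref{Eq:Conv} and
\eqref{Eq:Channel}, the channel $\Phi _{\kappa ,\sigma}$ is equal to
\begin{equation}\label{Eq:Psi}
\Psi _t\rho =p_t\star \Phi _\kappa ^0\rho .
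\end{equation}

We shall let $t$ tend to infinity with $k$ fixed. Suppose that
$F(s,\zeta )$ is continuous for $s\ge 0$ and $|\zeta |=1$, and has
period $\pi /k$ in $s$. Let $\overline F$ be its mean over a period and
over the unit circle. Since $\gamma _t$ is a dilate of a fixed density,
the Riemann--Lebesgue lemma gives
\begin{equation}\label{Eq:Averaging}
\lim _{t\to \infty}\int \gamma _t(z)F(|z|,z/|z|)\, dz=\overline F.
\end{equation}
The same holds with $t^{-1}|z|^2\gamma _t(z)$ in place of
$\gamma _t(z)$. In particular,
\begin{equation}\label{Eq:Moments}
Z_t\to 1,\qquad \int p_tv\, dz\to \frac 12,\qquad
\frac 1t\int |z|^2p_t(z)\, dz\to 1.
\end{equation}
We also note that the $p_t$-measure of every bounded set tends to zero.

\begin{lemma}\label{Lem:Uniform}
Let $\Gamma _t(y)=\int p_t(z)v(z+y)\, dz$. Then
$\Gamma _t(y)\to \frac 12J_0(2k|y|)$ as $t\to \infty$, uniformly for
$y\in \cc$.
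\end{lemma}

\begin{proof}
Since $p_t$ is radial, we have $\Gamma _t(y)=\int p_t(z)V(|z|,|y|)\, dz$,
where
$$
V(s,r)=\frac 1\pi \int _0^\pi \cos (2k\Delta (\varphi ))\, d\varphi ,
\qquad \Delta (\varphi )=(s^2+r^2+2sr\cos \varphi )^{\frac 12}.
$$
Let $r_0>0$. For $r\le r_0$ and $s\to \infty$ we have
$\Delta (\varphi )=s+r\cos \varphi +o(1)$ uniformly, and hence
$V(s,r)=\cos (2ks)J_0(2kr)+o(1)$. By \eqref{Eq:Moments}, the asserted
convergence holds uniformly for $|y|\le r_0$.

Next we claim that
\begin{equation}\label{Eq:Corput}
|V(s,r)|\lesssim \big (k\min (s,r)\big )^{-\frac 12}.
\end{equation}
By symmetry we may assume that $r\le s$, and also that $kr\ge 1$. We
have
$$
|\Delta '(\varphi )|=\frac {sr\sin \varphi}{\Delta (\varphi )}
\ge \frac r2\sin \varphi .
$$
As a function of $\cos \varphi$, $(\Delta ')^2$ is a concave function
divided by a positive affine function, and it is therefore unimodal.
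Hence $(0,\pi )$ splits into at most two intervals where $\Delta '$ is
monotone. Van der Corput's first derivative test on
$[\delta ,\pi -\delta ]$ gives
$|V(s,r)|\lesssim \delta +(kr\delta )^{-1}$, and \eqref{Eq:Corput}
follows by choosing $\delta =(kr)^{-1/2}$.

For $|y|\ge r_0$ we now get
$$
|\Gamma _t(y)|+|J_0(2k|y|)|
\lesssim \int _{|z|\le r_0}p_t\, dz+(kr_0)^{-\frac 12}.
$$
The result follows by letting first $t$ and then $r_0$ tend to
infinity.
\end{proof}

For a state $\rho$ we introduce the circular mean
$$
\mathcal A_\rho (R)=\frac 1{2\pi}\int _0^{2\pi}
|\chi _\rho (Re^{i\varphi})|^2\, d\varphi .
$$
It is essential that the error term in the following lower bound does
not depend on the input.

\begin{lemma}\label{Lem:Lower}
There are numbers $\ep _t$, with $\ep _t\to 0$ as $t\to \infty$, such
that
$$
S(\Psi _t\rho )\ge 1+\log t
-\frac 12e^{-\kappa 'k^2}\mathcal A_\rho (\sqrt \kappa \, k)-\ep _t
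$$
for every state $\rho$.
\end{lemma}

\begin{proof}
Let $\rho '=\Phi _\kappa ^0\rho$, $Q=Q_{\rho ',\rho '}$ and $q=p_t*Q$.
Almost everywhere we have
$$
q=\frac {\gamma _t}{Z_t}\cdot \frac {(1+v)q}{p_t}.
$$
Hence Lemma \ref{Lem:BL} (2) and Jensen's inequality give
\begin{align*}
S(\Psi _t\rho )
&\ge -\int p_t\log \gamma _t\, dz+\log Z_t-\log \int (1+v)q\, dz
\\[1ex]
&\ge -\int p_t\log \gamma _t\, dz+\log Z_t-\int Q(y)\Gamma _t(y)\, dy.
\end{align*}
By \eqref{Eq:Moments}, the sum of the first two terms is
$1+\log t+o(1)$. Since $Q$ is a probability density, Lemma
\ref{Lem:Uniform} shows that the last integral equals
$\frac 12\int Q(y)J_0(2k|y|)\, dy+o(1)$, uniformly in $\rho$. Finally,
$\int Q(y)J_0(2k|y|)\, dy$ is the mean over $|\xi |=k$ of
$$
\widehat Q(\xi )=|\chi _{\rho '}(\xi )|^2
=e^{-\kappa '|\xi |^2}|\chi _\rho (\sqrt \kappa \, \xi )|^2.
$$
This proves the lemma.
\end{proof}

\begin{lemma}\label{Lem:Upper}
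Let $R=\sqrt \kappa \, k$, and suppose that $k\ge 3$ and $R\ge 3$. Then
$$
\limsup _{t\to \infty}\big (S(\Psi _t\psi _R)-1-\log t\big )
\le -\frac {e^{-\kappa 'k^2}}{1536\, \pi \max (k,R)}.
$$
\end{lemma}

\begin{proof}
A direct computation gives
$$
\chi _{\psi _R}(\xi )=
\frac {e^{-|\xi |^2/2}\cos (R\operatorname{Im}\xi )
+\frac 12e^{-|\xi -R|^2/2}+\frac 12e^{-|\xi +R|^2/2}}{1+e^{-R^2/2}}.
$$
This function is real and even, and
\begin{equation}\label{Eq:Cat}
\chi _{\psi _R}(Re^{i\varphi})
\ge \frac {\frac 12e^{-1/2}-e^{-9/2}}{1+e^{-9/2}}\ge \frac 14,
\qquad |\varphi |\le \frac 1R,\ R\ge 3.
\end{equation}

Let $\rho '=\Phi _\kappa ^0\psi _R$ and $Q=Q_{\rho ',\psi _k}$. For
$z\neq 0$ and $\zeta =z/|z|$ we set
$$
\lambda (z)=\widehat Q(ik\zeta )
=e^{-\kappa 'k^2/2}\chi _{\psi _R}(iR\zeta )\chi _{\psi _k}(ik\zeta ).
$$
Then $\lambda$ is real and continuous for $z\neq 0$, $|\lambda |\le 1$,
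and
\begin{equation}\label{Eq:lambda}
\lambda (\zeta )=\int Q(y)\cos \big (2k\operatorname{Re}
(\zeta \overline y)\big )\, dy.
\end{equation}
Let $\Lambda$ be the mean of $\lambda ^2$ over the unit circle. By
\eqref{Eq:Cat},
\begin{equation}\label{Eq:Lambda}
\Lambda \ge \frac {e^{-\kappa 'k^2}}{256\, \pi \max (k,R)}.
\end{equation}

We apply Lemma \ref{Lem:BL} (1) to the state $\Psi _t\psi _R$, with
$\omega =\psi _k$ and with the density proportional to
$\gamma _te^{\lambda v}$. If $q=p_t*Q$, this gives
\begin{equation}\label{Eq:Upper1}
S(\Psi _t\psi _R)\le -\int q\log \gamma _t\, dz-\int q\lambda v\, dz
+\log \int \gamma _te^{\lambda v}\, dz.
\end{equation}
Since $p_t$ is centered and $Q$ has finite second moments,
\eqref{Eq:Moments} shows that the first term on the right-hand side is
$1+\log t+o(1)$.

For fixed $y$ and $|z|\to \infty$ we have
$$
(\lambda v)(z+y)=\lambda (\zeta )
\cos \big (2k|z|+2k\operatorname{Re}(\zeta \overline y)\big )+o(1).
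$$
By \eqref{Eq:Averaging}, the integral
$\int p_t(z)(\lambda v)(z+y)\, dz$ therefore tends to the mean of
$\frac 12\lambda (\zeta )\cos (2k\operatorname{Re}(\zeta \overline y))$
over the unit circle. Dominated convergence and \eqref{Eq:lambda} now
give
$$
\int q\lambda v\, dz\to \frac \Lambda 2.
$$

For $|x|\le 1$, the mean of $s\mapsto e^{x\cos s}$ is
$\sum _{j\ge 0}(x/2)^{2j}/(j!)^2\le 1+x^2/3$. By \eqref{Eq:Averaging},
the last term in \eqref{Eq:Upper1} thus has a limit which is at most
$\Lambda /3$. Hence the upper limit in the lemma is at most
$-\Lambda /6$, and the result follows from \eqref{Eq:Lambda}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Counter}]
We claim that
\begin{equation}\label{Eq:ClassG}
\mathcal A_\rho (R)\lesssim R^{-\frac 43},\qquad \rho \in \maclG ,\ R\ge 1.
\end{equation}
The map $\rho \mapsto \mathcal A_\rho (R)$ is convex, continuous, and
invariant under displacements and rotations. It is therefore enough to
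consider number states and squeezed vacua. For number states,
\eqref{Eq:ClassG} follows from \eqref{Eq:LaguerreSup}. For a squeezed
vacuum we have, for some $s\ge 1$,
$$
|\chi _\rho (Re^{i\varphi})|^2
=e^{-R^2/s}e^{-R^2(s-1/s)\cos ^2\varphi}.
$$
If $s\le 2$, then $\mathcal A_\rho (R)\le e^{-R^2/2}$. If $s\ge 2$, then
$$
\mathcal A_\rho (R)\lesssim \frac {e^{-R^2/s}}{R\sqrt s}
=R^{-2}\cdot \frac R{\sqrt s}\, e^{-R^2/s}\le R^{-2}.
$$
This proves \eqref{Eq:ClassG}.

Let $R=\sqrt \kappa \, k$. By \eqref{Eq:ClassG} we may fix $k$ so large
that $k\ge 3$, $R\ge 3$ and
$$
\frac 12\sup _{\rho \in \maclG}\mathcal A_\rho (R)
<\frac 1{1536\, \pi \max (k,R)}.
$$
Lemmas \ref{Lem:Lower} and \ref{Lem:Upper} then give
$S(\Psi _t\psi _R)<\inf _{\rho \in \maclG}S(\Psi _t\rho )$ for all
sufficiently large $t$.
\end{proof}

Let $C_{\maclG}(\Phi ,E)$ be defined as $C_1(\Phi ,E)$, but with the
signal states restricted to $\maclG$. Evidently,
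$\Ccoh (\Phi ,E)\le C_{\maclG}(\Phi ,E)$.

\begin{cor}\label{Cor:Capacity}
Let $\Phi =\Phi _{\kappa ,\sigma}$ be as in Theorem \ref{Thm:Counter}.
Then
$$
\liminf _{E\to \infty}\big (C_1(\Phi ,E)-C_{\maclG}(\Phi ,E)\big )>0.
$$
\end{cor}

\begin{proof}
Let $E_0$ and $E_1$ be the energies of $\Phi \theta _0$ and $\psi _R$.
Then
$$
C_{\maclG}(\Phi ,E)\le g(\kappa E+E_0)-\inf _{\rho \in \maclG}S(\Phi \rho ).
$$
For $E>E_1$, the ensemble of all $\psi _R^z$, with density
$\gamma _{E-E_1}$, has average energy $E$. Its average output is
$\gamma _{\kappa (E-E_1)}\star \Phi \psi _R$. Hence Lemma \ref{Lem:BL} (2)
gives
$$
C_1(\Phi ,E)\ge 1+\log \big (\kappa (E-E_1)\big )-S(\Phi \psi _R).
$$
Since $g(x)-1-\log x\to 0$ as $x\to \infty$, the assertion follows from
Theorem \ref{Thm:Counter}.
\end{proof}

For the balanced beam splitter, two number states in the environment
are enough to violate \eqref{Eq:Conj}.

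\begin{example}\label{Ex:TwoLevel}
Let $\kappa =\frac 12$, $\sigma =(1-\ep )\pr 1+\ep \pr 6$ and
$\Phi =\Phi _{\kappa ,\sigma}$. The outputs of $\pr 0$ and $\pr 1$ are
diagonal, with the photon number distributions
\begin{align*}
&(1-\ep )\big (\tfrac 12,\tfrac 12,0,\dots ,0\big )
+\tfrac \ep {64}(1,6,15,20,15,6,1)
\intertext{and}
&(1-\ep )\big (\tfrac 12,0,\tfrac 12,0,\dots ,0\big )
+\tfrac \ep {128}(7,25,27,5,5,27,25,7),
\end{align*}
respectively. As $\ep \to 0+$ we get
\begin{align*}
S(\Phi \pr 0)&=\log 2+\tfrac {57}{64}\, \ep \log \tfrac 1\ep +O(\ep ),
\\[1ex]
S(\Phi \pr 1)&=\log 2+\tfrac {47}{64}\, \ep \log \tfrac 1\ep +O(\ep ).
\end{align*}
For small $\ep$, a single photon thus gives less output entropy than
any coherent state. For $\ep =\frac 1{100}$ the two entropies are
approximately $0.750$ and $0.743$.
\end{example}

\begin{rem}\label{Rem:Classical}
Let $\eta$ be a rotation invariant probability measure on $\cc$ with
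finite second moments, and let $\Phi \rho =\int \rho ^z\, d\eta (z)$ be
the corresponding classical noise channel. As in \eqref{Eq:Psi}, the
composition $\Phi \circ \Phi _\kappa ^0$ is an attenuator with
phase-invariant environment for every $\kappa <1$.

For an $m$-mode input $\rho$ of finite energy, the states
$(\Phi \circ \Phi _\kappa ^0)^{\otimes m}\rho$ have bounded energy and
converge in trace norm to $\Phi ^{\otimes m}\rho$ as $\kappa \to 1-$.
Hence Theorem \ref{Thm:Entropy} holds for $\Phi ^{\otimes m}$ and such
inputs. Only inputs of finite energy matter in the proof of Theorem
\ref{Thm:Capacity}, so that theorem also holds for $\Phi$.

Furthermore, the estimates for $\Psi _t$ above remain valid when
$\kappa =1$ and $\kappa '=0$. The conclusions of Theorem
\ref{Thm:Counter} and Corollary \ref{Cor:Capacity} therefore hold for
the classical noise channel with density $p_t$, for suitable $k$ and
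$t$.
\end{rem}

\appendix

\section{Laguerre coefficients of positive Fourier
transforms}\label{app:A}

This appendix contains the estimate which was used in the proof of
Lemma \ref{Lem:Omega}. The bound \eqref{Eq:Annulus} below is of the same
type as the standard estimates for circular averages of Fourier
transforms of fractal measures (cf. \cite{Mat}).

\begin{lemma}\label{Lem:Fourier}
Let $W\in L^1(\cc )$ and $M\ge 0$ be such that $\widehat W\ge 0$ and
$$
\int _{|z|\le r}|W(z)|\, dz\le M(r+r^2),\qquad r>0.
$$
Then
$$
\int |\ell _N(2|u|^2)|\, \widehat W(u)\, du\lesssim M,\qquad N\ge 0.
$$
\end{lemma}

\begin{proof}
If $\phi \ge 0$ is non-increasing on $(0,\infty )$, then the layer cake
formula gives
\begin{equation}\label{Eq:Layer}
\int \phi (|z|)|W(z)|\, dz\le M\int _0^\infty \phi (r)(1+2r)\, dr.
\end{equation}
For $h\ge 1$ it follows that
\begin{equation}\label{Eq:Disc}
\int _{|u|\le h}\widehat W\, du
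\le e\int e^{-|u|^2/h^2}\widehat W\, du
=eh^2\int e^{-h^2|z|^2}W\, dz\lesssim Mh.
\end{equation}

Next let $1\le h\le R$ and
$$
G(u)=\frac 1{2\pi}\int _0^{2\pi}e^{-|u-Re^{i\varphi}|^2/h^2}\, d\varphi .
$$
Then $G\ge 0$ and $\widehat G(z)=h^2e^{-h^2|z|^2}J_0(2R|z|)$. If
$||u|-R|\le h$ and $|\varphi -\arg u|\le h/R$, then
$|u-Re^{i\varphi}|\le 2h$. Hence $G(u)\ge e^{-4}h/(\pi R)$ when
$||u|-R|\le h$. By $\widehat W\ge 0$, the decay of $J_0$ and
\eqref{Eq:Layer}, we get
\begin{equation}\label{Eq:Annulus}
\begin{aligned}
\int _{||u|-R|\le h}\widehat W\, du
&\lesssim \frac Rh\int |\widehat G|\, |W|\, dz
\\[1ex]
&\lesssim MRh\int _0^\infty e^{-h^2r^2}(Rr)^{-\frac 12}(1+2r)\, dr
\lesssim M(Rh)^{\frac 12}.
\end{aligned}
\end{equation}

Now let $R=\sqrt {2N+1}$ and $F(u)=|\ell _N(2|u|^2)|$. Since $F\le 1$,
\eqref{Eq:Disc} shows that the integral of $F\widehat W$ over the unit
disc is $\lesssim M$. We split the rest of the plane into the three
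regions in \eqref{Eq:Laguerre}. In the sums below, $h$ runs through
$1,2,4,\dots$.

For $1<|u|\le R/\sqrt 2$ we have $F(u)\lesssim (R|u|)^{-1/2}$. By
\eqref{Eq:Disc}, this region contributes at most a constant times
$$
M\sum _{h\le 2R}(Rh)^{-\frac 12}h\lesssim M.
$$

For $R/\sqrt 2\le |u|\le \sqrt {3/2}\, R$ we have $||u|-R|\le R/2$ and
$$
F(u)\lesssim R^{-\frac 12}\big (R^{\frac 23}+R\, ||u|-R|\big )^{-\frac 14}.
$$
We apply \eqref{Eq:Annulus} to the set $||u|-R|\le 1$, and to the sets
$h/2<||u|-R|\le h$ with $2\le h\le R$. The contribution of this region
is then at most a constant times
$$
MR^{-\frac 23}R^{\frac 12}
+M\sum _{h\le R}R^{-\frac 34}h^{-\frac 14}(Rh)^{\frac 12}
=MR^{-\frac 16}+M\sum _{h\le R}\Big (\frac hR\Big )^{\frac 14}\lesssim M.
$$

Finally, for $|u|\ge \sqrt {3/2}\, R$ we have
$F(u)\lesssim e^{-2c|u|^2}$. By \eqref{Eq:Disc}, this region contributes
at most a constant times $M\sum _hhe^{-ch^2/2}\lesssim M$, and the proof
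is complete.
\end{proof}

\end{document}
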